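\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[width=17cm,top=3.5cm,bottom=3.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\del}{\partial}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Int}{int}

\begin{document}

\title{\huge Hopf manifolds and the flexibility of tori\\ in stable generalized complex geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}
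\maketitle

\begin{abstract}
We prove that $S^1\times S^{2n-1}$ admits a stable generalized complex structure for every $n\geq 2$. Its type change locus is a single smooth torus, and it arises from a flat K\"ahler manifold by one logarithmic transform. The same construction applies to every even-dimensional product of a sphere with a torus of positive dimension. We also show that symplectic manifolds bounded by linear tori can be glued into a stable generalized complex manifold by arbitrary orientation-reversing affine maps, whether or not the symplectic forms match. From this we deduce an existence $h$-principle for symplectic tori of codimension two near a given one, and a connected sum construction in all dimensions.
\end{abstract}

\tableofcontents

\section*{Introduction}

A generalized complex structure~\cite{Hit,Gua} is \emph{stable} if it is symplectic away from a smooth submanifold $D$ of codimension two, along which its anticanonical section vanishes transversely. Cavalcanti and Gualtieri~\cite{CG} identified these structures with a class of singular symplectic forms and showed that they strongly constrain the pair $(M,D)$. If $M$ is compact of dimension $2n$, then $D$ fibres over the $2$-torus and $M\setminus D$ has a class $\alpha$ of degree two with $\alpha^{n-1}\neq 0$. The basic question is how much of this is felt by $M$ itself. For the closely analogous real log symplectic structures, such a class $\alpha$ must exist on the whole manifold~\cite{MO}.

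In dimension four there is a large supply of examples, most of them produced by surgery on symplectic tori~\cite{CG07,GH,Tor,CKW}. Much less is available in higher dimensions; see~\cite{CK,Sil} for constructions by fibrations and by surgery. A natural test case is the Hopf manifold $S^1\times S^{2n-1}$, which has no cohomology in degrees $2,\dots,2n-2$. A stable structure on $S^1\times S^5$ is constructed in~\cite[\S2.6]{CG} from a smooth cubic curve in $\CC P^2$. That construction does not continue, since no holomorphic Poisson structure on a larger projective space degenerates transversely~\cite[\S3.4]{CG}. This failure on Fano manifolds is one of the reasons for which Cavalcanti, Klaasse and Witte~\cite{CKW} allowed $D$ to have normal crossings. In this paper $D$ is always smooth.

We prove that every Hopf manifold of dimension at least four admits a stable structure with $D$ a single torus, and in fact admits infinitely many deformation classes of stable structures. More generally, $T^k\times S^l$ admits a stable structure whenever $k\geq 1$ and $k+l$ is even. In particular the universal cover of a compact stable $2n$-manifold can be $(2n-2)$-connected, so that no trace of the class $\alpha$ need survive on $M$.

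These examples are instances of a general flexibility. Symplectic manifolds whose boundaries are tori with constant $2$-forms can be glued by any orientation-reversing affine maps, with no condition relating the forms, and the result is stable. Near a linear symplectic torus of codimension two and trivial normal bundle, one can change the structure, without changing the manifold, so as to produce a second symplectic torus with any prescribed homotopy class and any prescribed constant symplectic form. The new torus can even be placed inside a ball. This gives a connected sum operation, up to a fixed simply connected summand, for stable manifolds containing such tori. The question of a connected sum operation was raised in~\cite{CKW} and answered there in dimension four.

The main topological observation is that the solid torus $\DD\times T^{2n-2}$ has a self-embedding whose complement is a union of two products of a surface with a torus, and some iterate of which has image in a ball. The first property makes the orbit space stable, and the second makes it a Hopf manifold. Passing from a self-embedding to its orbit space is an old idea, familiar from Smale's solenoid~\cite{Sma} and Kato's surfaces~\cite{Kat}.

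These results fall short of deciding which almost complex manifolds of high dimension admit stable structures. In particular we do not treat simply connected products of spheres; Remark~\ref{limits} explains why the pieces used here cannot produce them.\\

{\noindent\it Organization of the paper:}

\noindent In Section~\ref{sec1} we recall the description of stable structures by singular symplectic forms and construct two kinds of building block: solid tori (\S\ref{solid}) and products of a surface with a torus (\S\ref{products}). This section is a reformulation of known local constructions.

In Section~\ref{sec2} we show that any constant form of maximal rank on a boundary torus can be changed into any other across a collar (Proposition~\ref{cylinder}), and deduce the gluing theorem (Theorem~\ref{gluing}).

In Section~\ref{sec3} we introduce the self-embedding, identify its orbit space in two ways (\S\ref{shift}), and obtain the stable structures on Hopf manifolds (Theorem~\ref{hopf}) and on $T^k\times S^l$ (Theorem~\ref{spheretorus}).

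In Section~\ref{sec4} we combine the two preceding sections to prove the $h$-principle for tori (Theorem~\ref{hprinciple}) and the connected sum theorem (Theorem~\ref{connsum}).

\section{Stable forms with linear boundary}\label{sec1}

Throughout, $n\geq 2$, the closed unit disc in $\CC$ is denoted by $\DD$, and $S^1=\del\DD$. Tori carry their standard affine structure, and a form on a torus is \emph{constant} if it is invariant under translations.

\subsection{Stable forms}

Let $X$ be a $2n$-manifold. An elliptic divisor on $X$ is an ideal of functions with zero set a submanifold $D$ of codimension two, generated near $D$ by $r^2$ for suitable local coordinates $(re^{i\theta},x_3,\dots,x_{2n})$. Near $D$, elliptic forms are freely generated over the smooth functions by wedge products of $d\log r$, $d\theta$ and the $dx_j$. The \emph{elliptic residue} of an elliptic $2$-form is the restriction to $D$ of the coefficient of $d\log r\wedge d\theta$.

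\begin{definition}
Let $X$ be a compact oriented $2n$-manifold, possibly with boundary. A \emph{stable form} on $X$ consists of an elliptic divisor with co-oriented zero set $D\subset\Int X$, possibly empty, and a closed nondegenerate elliptic $2$-form $\omega$ with zero elliptic residue, such that $\omega^n>0$ on $X\setminus D$.
\end{definition}

We construct generalized complex structures exclusively through the following result.

\begin{theorem}[{\cite[\S3.1]{CG}}]\label{dictionary}
Taking the inverse of the underlying Poisson structure gives a bijection from gauge equivalence classes of stable generalized complex structures on a manifold $M$, integrable with respect to some closed $3$-form $H$, to closed nondegenerate elliptic $2$-forms with zero elliptic residue and co-oriented divisor. The divisor $D$ is the type change locus.
\end{theorem}

A gauge transformation changes $H$ by an arbitrary exact form, so we may take $H=0$ whenever $H^3(M,\RR)=0$.

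For a torus $R$ of dimension $2n-1$, let $\BB(R)$ be the set of constant $2$-forms $\beta$ on $R$ with $\beta^{n-1}\neq 0$. Each such form has a one-dimensional kernel.

\begin{definition}
A \emph{block} is a compact oriented $2n$-manifold with a stable form $\omega$, together with an affine torus structure on each boundary component $R$ for which the pullback of $\omega$ to $R$ is constant. This pullback lies in $\BB(R)$ and is called the \emph{boundary form}.
\end{definition}

Blocks need not be connected. When boundary forms agree, blocks are glued as in the symplectic sum~\cite{Gom,MW}.

\begin{lemma}\label{match}
Let $R_-$ and $R_+$ be distinct boundary components of a block, and let $\varphi:R_-\to R_+$ be an orientation-reversing affine diffeomorphism which identifies the boundary forms. Then the manifold obtained by gluing along $\varphi$ is a block, with the same stable form.
\end{lemma}

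\begin{proof}
Identify both components with $R=R_-$ and let $\beta$ be the boundary form. Choose a constant $1$-form $\eta$ with $\eta\wedge\beta^{n-1}>0$. By the coisotropic neighbourhood theorem~\cite{Got}, the two components have collars symplectomorphic to $(-\epsilon,0]\times R$ and $[0,\epsilon)\times R$, both with the form $du\wedge\eta+\beta$. We use these collars to glue.
\end{proof}

\subsection{Solid tori}\label{solid}

A \emph{solid torus} is a product $W=\DD\times T$ with $T$ a torus, and its \emph{meridian} is the circle $S^1\times\{pt\}$. The next lemma is the local model for the surgeries of~\cite{CG07,GH} in dimension four and of~\cite{Sil} in higher dimensions. What matters for us is that it places no restriction on the boundary form.

\begin{lemma}\label{fill}
Let $W=\DD\times T$ be a solid torus of dimension $2n$ with either orientation, and let $\beta\in\BB(\del W)$. Then $W$ is a block with boundary form $\beta$. The divisor is empty if the meridian is tangent to $\ker\beta$, and is $\{0\}\times T$ otherwise.
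\end{lemma}

\begin{proof}
Let $(r,\theta)$ be polar coordinates on $\DD$. If $\del_\theta\in\ker\beta$, then $\beta$ is pulled back from a symplectic form on $T$, and we take $\omega=\beta\pm r\,dr\wedge d\theta$.

Otherwise there is a constant $1$-form $\eta$ on $\del W$ which vanishes on $\del_\theta$ but not on $\ker\beta$. Put
\begin{equation}
\omega=\pm\, d\log r\wedge\eta+\beta .
\end{equation}
This is a closed elliptic form for the divisor generated by $r^2$, and it restricts to $\beta$ on $r=1$. Its elliptic residue is $\pm\eta(\del_\theta)=0$. Its top power $\pm n\,d\log r\wedge\eta\wedge\beta^{n-1}$ is a nowhere vanishing elliptic form. In both cases we choose the sign to obtain the given orientation.
\end{proof}

\begin{definition}
A \emph{linear torus} in a manifold $X$ with a stable form is a symplectic submanifold $T\subset\Int X\setminus D$ of codimension two, with trivial normal bundle, which is symplectomorphic to a torus with a constant symplectic form $\omega_T$.
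\end{definition}

A linear torus has a closed neighbourhood $W=\DD\times T$ on which the form is the sum of $\omega_T$ and an area form. Its pullback to $\del W$ is the constant form $\omega_T$. Let $\Gamma$ be a circle subgroup of the translations of $T$, acting on $\del W$. The \emph{logarithmic transform} of $X$ along $(T,\Gamma)$, of multiplicity zero, is obtained by replacing $W$ with the disc bundle $\del W\times_\Gamma\DD$. This is a solid torus whose meridian is a $\Gamma$-orbit, and it depends only on the action of $\Gamma$ on $\del W$. Lemmas~\ref{match} and~\ref{fill} give the following.

\begin{corollary}\label{logtransform}
The logarithmic transform of $X$ along $(T,\Gamma)$ has a stable form whose divisor is the disjoint union of $D$ and a torus of dimension $2n-2$.
\end{corollary}

\begin{remark}\label{shear}
Let $\Delta\subset\RR^2$ be a disc centred at the origin, and suppose that $\omega$ is constant on $\Delta\times T\subset X$ and nondegenerate on $T$. The symplectic orthogonal of $T$ is the graph of a linear map $L$ on $\RR^2$, and the shear $(p,y)\mapsto(p,y+Lp)$ pulls $\omega$ back to a product form. The shear preserves $\Delta\times T$ and commutes with $\Gamma$. Hence $\{0\}\times T$ is a linear torus, and the logarithmic transform can be computed in the original product coordinates.
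\end{remark}

\subsection{Products of a surface with a torus}\label{products}

\begin{lemma}\label{pants}
Let $T$ be a torus of dimension $2n-2$ with a constant symplectic form $\omega_T$. Let $\Sigma$ be a compact connected oriented surface whose boundary circles have positively oriented angle coordinates $\theta_1,\dots,\theta_b$. Let $\alpha_1,\dots,\alpha_b$ be constant $1$-forms on $T$ with sum zero. Then $\Sigma\times T$, with either orientation, is a block with empty divisor and boundary forms $\omega_T+d\theta_i\wedge\alpha_i$.
\end{lemma}

\begin{proof}
Write $\alpha_i=\sum_jc_{ij}\,dy_j$. Since $\sum_ic_{ij}=0$, there is a closed $1$-form $a_j$ on $\Sigma$ which restricts to $c_{ij}\,d\theta_i$ on the $i$-th boundary circle. Let $\nu$ be an area form on $\Sigma$ and put
\begin{equation}
\omega=\omega_T+\textstyle\sum_j a_j\wedge dy_j+K\nu .
\end{equation}
This form is closed and has the required boundary values. Moreover $\omega^n=(nK+h)\,\nu\wedge\omega_T^{n-1}$, where $h$ is a function on $\Sigma$ independent of $K$. It suffices to take $|K|$ large and of the appropriate sign.
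\end{proof}

In particular, taking all $\alpha_i=0$ and all $a_j=0$, the product $\Sigma\times T$ is a block for either orientation, and its interior fibres are linear tori. We call it a \emph{product block}. Solid tori are the case $\Sigma=\DD$.

\section{Gluing along tori}\label{sec2}

\subsection{Changing the boundary form}

The two boundary forms of a symplectic structure on $[0,1]\times R$ are cohomologous, hence equal if they are constant. For stable forms there is no relation between them at all. The proof uses type change loci which do not alter the underlying manifold, a device that appears in dimension four in~\cite{GH}.

\begin{proposition}\label{cylinder}
Let $R$ be a torus of dimension $2n-1$ and let $\beta_0,\beta_1\in\BB(R)$. Then $[0,1]\times R$, with either orientation, is a block with boundary form $\beta_i$ on $\{i\}\times R$. Its divisor is a disjoint union of tori.
\end{proposition}

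\begin{proof}
Call two elements of $\BB(R)$ \emph{adjacent} if there is a subtorus $T\subset R$ of codimension one on which they restrict to the same symplectic form $\omega_T$. We first treat adjacent forms, and then show that any two forms are joined by a finite chain of adjacent ones. Lemma~\ref{match} then completes the proof.\\

\noindent{\bf Step 1.} Let $\beta_0$ and $\beta_1$ be adjacent. Choose a splitting $R=S^1\times T$, so that $\beta_i=\omega_T+d\theta\wedge\alpha_i$ for constant $1$-forms $\alpha_i$ on $T$. Write the annulus $[0,1]\times S^1$ as the union of an interior disc and a pair of pants $\Sigma$. The two boundary circles of the annulus have positively oriented coordinates $-\theta$ and $\theta$.

Apply Lemma~\ref{pants} to $\Sigma\times T$, with the forms $-\alpha_0$ and $\alpha_1$ on these two circles and $\alpha_0-\alpha_1$ on the third. The first two boundary forms are then $\beta_0$ and $\beta_1$. By Lemma~\ref{fill}, the third is the boundary form of a block structure on the product of the disc with $T$. Gluing these two blocks recovers $[0,1]\times R$.\\

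\noindent{\bf Step 2.} Being joined by a chain of adjacent forms is an equivalence relation on $\BB(R)$. We claim that its classes are open.

Let $\beta\in\BB(R)$ have kernel spanned by $v$. Choose a basis $a_1,\dots,a_{2n-1}$ of the lattice of integral constant $1$-forms with $a_1(v)\neq 0$. Replacing $a_i$ by $a_i+a_1$ where necessary, we arrange that $a_i(v)\neq 0$ for all $i$. Each $\ker a_i$ is tangent to a subtorus $T_i$, on which $\beta$ is nondegenerate. Given a constant form $\beta'=\beta+\sum_{i<j}\delta_{ij}\,a_i\wedge a_j$, define
\begin{equation}
\beta^{(m)}=\beta+\sum_{i\leq m}\ \sum_{j>i}\delta_{ij}\,a_i\wedge a_j,\qquad 0\leq m\leq 2n-1 .
\end{equation}
Then $\beta^{(0)}=\beta$ and $\beta^{(2n-1)}=\beta'$. The forms $\beta^{(m-1)}$ and $\beta^{(m)}$ agree on $T_m$, and they are nondegenerate there if the $\delta_{ij}$ are small. This proves the claim.

Finally, $\BB(R)$ is connected. Indeed $GL(2n-1,\RR)$ acts on it transitively, and $-\id$ has negative determinant and acts trivially, so the identity component is already transitive. Hence there is only one equivalence class.
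\end{proof}

\subsection{The gluing theorem}

\begin{theorem}\label{gluing}
Let $M$ be a closed manifold obtained from a block $X$ by identifying its boundary components in pairs, using arbitrary orientation-reversing affine diffeomorphisms. Then $M$ admits a stable generalized complex structure.

More precisely, present $M$ as the union of $X$ and one cylinder $[0,1]\times T^{2n-1}$ for each pair. Then the stable form of $X$ extends to $M$, and the new components of the divisor are tori.
\end{theorem}

\begin{proof}
Let $\varphi:R_-\to R_+$ be one of the identifications and let $\beta_\pm$ be the boundary forms. Since $\varphi$ is affine, $\varphi^*\beta_+$ belongs to $\BB(R_-)$. By Proposition~\ref{cylinder}, $[0,1]\times R_-$ is a block with boundary forms $\beta_-$ and $\varphi^*\beta_+$. Attach its ends to $R_-$ by the identity and to $R_+$ by $\varphi$, using Lemma~\ref{match}. This does not change the diffeomorphism type of the glued manifold. After doing this for every pair, apply Theorem~\ref{dictionary}.
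\end{proof}

\begin{corollary}\label{graph}
Every closed orientable $2n$-manifold obtained by affine gluing of products of compact orientable surfaces with $T^{2n-2}$ admits a stable generalized complex structure.
\end{corollary}

\begin{example}
The mapping torus of any $A\in SL(2n-1,\ZZ)$ acting on $T^{2n-1}$ is stable. Take $A$ to be the companion matrix of $x^{2n-1}-x-1$, whose Galois group is the full symmetric group~\cite{Osa}. If the product of a proper nonempty subset of the eigenvalues were $1$, the same would hold for all subsets of that size, and the eigenvalues would all be equal. So this does not happen, and by the Wang sequence the mapping torus has the rational cohomology of $S^1\times S^{2n-1}$. We obtain aspherical stable manifolds with $b_2=0$ in every even dimension at least four.
\end{example}

\section{Hopf manifolds}\label{sec3}

\subsection{Orbit spaces of self-embeddings}

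Let $W$ be a compact manifold with boundary and let $F:W\to\Int W$ be an embedding. We denote by $M_F$ the closed manifold obtained from $W\setminus\Int F(W)$ by identifying each $x\in\del W$ with $F(x)$. The manifold $M_{F^p}$ consists of $p$ copies of $W\setminus\Int F(W)$ glued in a cycle, so it is a $p$-fold cyclic cover of $M_F$.

\begin{lemma}\label{trap}
Let $W$ be oriented, of dimension $l+1$, and let $F$ preserve orientation. Suppose there is a smooth closed $(l+1)$-ball $B\subset\Int W$ with $F(B)\subset\Int B$ and $F^q(W)\subset B$ for some $q$. Then $M_F$ is diffeomorphic to $S^1\times S^l$.
\end{lemma}

\begin{proof}
Let $K=\bigcap_jF^j(W)$. The images of $W\setminus\Int F(W)$ under the iterates of $F$ tile $W\setminus K$. Hence $M_F$ is the quotient of $\Int W\setminus K$ by the relation generated by $x\sim F(x)$, and the quotient map is a local diffeomorphism. Since $F^q(W)\subset B$, we also have $K=\bigcap_jF^j(B)$, so $M_{F|_B}$ is in the same way the quotient of $\Int B\setminus K$.

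Two points are equivalent exactly when one is a forward iterate of the other, and every forward orbit enters $\Int B$. The inclusion therefore induces a bijective local diffeomorphism $M_{F|_B}\to M_F$.

Identify $B$ with the unit ball and let $c(x)=x/2$. By the disc theorem~\cite{Pal}, we have $F|_B=h\circ c$ for a diffeomorphism $h$ supported in $\Int B$. Then $h$ induces a diffeomorphism from $M_c=S^1\times S^l$ to $M_{F|_B}$.
\end{proof}

\subsection{The shift embedding}\label{shift}

Fix $l\geq 2$ and let $W=\DD\times T^{l-1}$, with coordinates $(z;y_1,\dots,y_{l-1})$, where $z\in\DD$ and $y_j\in S^1$. Let
\begin{equation}
\zeta(z)=\frac{6+z}{8},\qquad \mathbb{A}=\{w\in\CC\ |\ \tfrac12\leq|w|\leq 1\},\qquad P=\mathbb{A}\setminus\Int\zeta(\DD).
\end{equation}
On $\DD$ we have $\tfrac58\leq|\zeta|\leq\tfrac78$ and $|\arg\zeta|<1$. In particular $P$ is a pair of pants.

\begin{definition}
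The \emph{shift embedding} $f:W\to\Int W$ is given by
\begin{equation}\label{deff}
f(z;y_1,\dots,y_{l-1})=\Big(|\zeta(z)|\,y_1\,;\ y_2,\dots,y_{l-1},\ \frac{\zeta(z)}{|\zeta(z)|}\Big).
\end{equation}
\end{definition}

Let $W'=\{|z|\leq\frac12\}\subset W$, and consider the diffeomorphism
\begin{equation}\label{defPhi}
\Phi:W\setminus\Int W'\to\mathbb{A}\times T^{l-1},\qquad
\Phi(z;y)=\Big(|z|\,y_{l-1}\,;\ \frac{z}{|z|},\ y_1,\dots,y_{l-2}\Big).
\end{equation}
Direct substitution gives
\begin{equation}\label{identities}
\Phi\circ f=\zeta\times\id,\qquad \Phi|_{\del W}=S,
\end{equation}
where $S(z,y_1,\dots,y_{l-1})=(y_{l-1},z,y_1,\dots,y_{l-2})$ is the cyclic permutation of the factors of $\del W=T^l$. The first identity shows that $f$ is an embedding. Let $X_l$ be the mapping torus of $S$. It is a flat manifold of dimension $l+1$, orientable exactly when $l$ is odd.

\begin{proposition}\label{surgery}
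The manifold $M_f$ is obtained from $X_l$ by removing a product $\Delta\times T^{l-1}\subset[0,1]\times S^1\times T^{l-1}$, where $\Delta$ is a small round disc in the annulus, and gluing in the disc bundle associated to the rotation of the first factor of $T^{l-1}$.
\end{proposition}

\begin{proof}
By~\eqref{identities}, the map $\Phi$ gives a decomposition
\begin{equation}\label{decomp}
W\setminus\Int f(W)=W'\cup(P\times T^{l-1}),
\end{equation}
and $M_f$ is obtained from it by identifying $(\zeta(z);y)$ with $S(z,y)$ for $|z|=1$. By~\eqref{defPhi}, $W'$ is attached along $\{|w|=\frac12\}\times T^{l-1}$ as the disc bundle associated to the rotation of the first factor of $T^{l-1}$.

Replace $W'$ by $\{|w|\leq\frac12\}\times T^{l-1}$. Then~\eqref{decomp} becomes $(\DD\setminus\Int\zeta(\DD))\times T^{l-1}$. Since $\zeta$ preserves orientation, there is a diffeomorphism from $\DD\setminus\Int\zeta(\DD)$ to $[0,1]\times S^1$ which is $\zeta^{-1}$ on the inner boundary and the identity on the outer one. By the disc theorem we may assume that it takes $\{|w|\leq\frac12\}$ to a small round disc. In these coordinates the two ends of $[0,1]\times T^l$ are identified by $S$, which gives $X_l$.
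\end{proof}

\begin{proposition}\label{sphere}
If $l$ is odd or $p$ is even, then $M_{f^p}$ is diffeomorphic to $S^1\times S^l$.
\end{proposition}

\begin{proof}
Choose numbers $2>c_1>c_2>\dots>c_{l-1}>1$ and let
\begin{equation}
U=\{\,|z|\leq\tfrac{15}{16},\ \ |\arg y_j|\leq c_j\ \text{ for }1\leq j\leq l-1\,\}.
\end{equation}
By~\eqref{deff}, the map $f$ moves each of $y_2,\dots,y_{l-1}$ one place to the left, creates a last coordinate whose argument has absolute value less than $1$, and has first coordinate of modulus at most $\frac78$. Hence both $f(U)$ and $f^{l-1}(W)$ lie in $\Int U$.

In the coordinates $(z,\arg y_1,\dots,\arg y_{l-1})$, the set $U$ is a convex body in $\RR^{l+1}$. Choose a smooth convex body $B\subset\Int U$ whose interior contains $f(U)\cup f^{l-1}(W)$. Then $B$ is a ball, $f^p(B)\subset\Int B$, and $f^{p(l-1)}(W)\subset B$.

If $p$ is even, $f^p$ preserves orientation. If $l$ is odd, then $X_l$ is orientable, hence so is $M_f$ by Proposition~\ref{surgery}. As $W\setminus\Int f(W)$ is connected, this means that $f$ preserves orientation. In either case Lemma~\ref{trap} applies to $F=f^p$.
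\end{proof}

\subsection{The stable structures}

\begin{theorem}\label{hopf}
For every $n\geq 2$, the Hopf manifold $S^1\times S^{2n-1}$ is obtained from a compact flat K\"ahler manifold by a single logarithmic transform along a linear torus. It admits a stable generalized complex structure whose type change locus is a torus $T^{2n-2}$. For $n\geq 3$ this structure may be taken to be integrable with respect to $H=0$.
\end{theorem}

\begin{proof}
Let $l=2n-1$, let $x_1,\dots,x_l$ be the angle coordinates on $T^l$, and let $t$ be the coordinate on $[0,1]$. The linear map $S$ of $\RR^l$ fixes $v=(1,\dots,1)$. Since $l$ is odd, its other eigenvalues are not real, so $v^\perp$ is an orthogonal sum of $n-1$ invariant planes on which $S$ acts by rotations. Let $\beta$ be the sum of the area forms of these planes, and let $\eta=l^{-1/2}\sum_j dx_j$. Both forms are $S$-invariant, and $\ker\beta=\RR v$. Hence
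\begin{equation}
\omega=dt\wedge\eta+\beta
\end{equation}
descends to $X_l$, where it is the K\"ahler form of a parallel complex structure for the flat metric.

Since $dx_1(v)\neq 0$, the form $\omega$ is nondegenerate on the tori on which $t$ and $x_1$ are constant. By Remark~\ref{shear}, the surgery of Proposition~\ref{surgery} is a logarithmic transform along a linear torus. By Corollary~\ref{logtransform}, $M_f$ has a stable form whose divisor is a torus, and $M_f\cong S^1\times S^{2n-1}$ by Proposition~\ref{sphere}. Now apply Theorem~\ref{dictionary}, noting that $H^3(M_f,\RR)=0$ for $n\geq 3$.
\end{proof}

\begin{corollary}
For every $p\geq 1$, the manifold $S^1\times S^{2n-1}$ has a stable structure whose type change locus consists of exactly $p$ tori. No two of these are related by diffeomorphisms, gauge transformations and deformations through stable structures. For $n\geq 3$, the Kuranishi space of the $p$-th structure, with $H$ fixed, is smooth of complex dimension $(2n-2)p$.
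\end{corollary}

\begin{proof}
Pull the structure of Theorem~\ref{hopf} back to the cover $M=M_{f^p}\cong S^1\times S^{2n-1}$. Its divisor $D$ has one component in each of the $p$ copies of~\eqref{decomp}. Any smooth family of divisors on a compact manifold is trivialized by an isotopy~\cite[\S1.6]{CG}, so the number of components is a deformation invariant.

By~\cite[\S3.2]{CG}, the Kuranishi space is an open subset of $H^2(M\setminus D,\CC)$. For $n\geq 3$ we have $H^2(M)=H^3(M)=0$, and the Thom--Gysin sequence identifies this group with $H^1(D,\CC)$.
\end{proof}

\begin{theorem}\label{spheretorus}
Let $k\geq 1$ and $l\geq 2$, with $k+l=2n$. Then $T^k\times S^l$ is obtained from a symplectic torus $T^{2n}$ by logarithmic transforms along $l$ disjoint linear tori. It admits a stable generalized complex structure whose type change locus consists of $l$ tori.
\end{theorem}

\begin{proof}
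For either parity of $l$, Proposition~\ref{sphere} gives $M_{f^l}\times T^{k-1}\cong T^k\times S^l$. Since $S^l=\id$, the $l$-fold cyclic cover of $X_l$ is $T^{l+1}$. Lift the surgery of Proposition~\ref{surgery} to this cover and multiply by $T^{k-1}$. We find that $T^k\times S^l$ is obtained from $T^{2n}$ by $l$ such surgeries, performed in disjoint product neighbourhoods of affine subtori of dimension $2n-2$.

Nondegeneracy on $T^{2n}$, and on each of these subtori, is an open dense condition on constant $2$-forms. Choose a form satisfying all $l+1$ conditions, and apply Remark~\ref{shear}, Corollary~\ref{logtransform} and Theorem~\ref{dictionary}.
\end{proof}

For $l\geq 3$ none of these manifolds is symplectic, since every class of degree two is pulled back from $T^k$.

\section{Flexibility of linear tori}\label{sec4}

In this section $W=\DD\times T^{2n-2}$, and $f$ is the shift embedding for $l=2n-1$.

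\subsection{Tori in a prescribed homotopy class}

\begin{definition}
An embedding $F:W\to\Int W$ is \emph{toral} if $W\setminus\Int F(W)$ is obtained by affine gluing of product blocks, in such a way that the inclusion of $\del W$ and the map $F|_{\del W}$ are affine.
\end{definition}

By~\eqref{identities} and~\eqref{decomp}, the shift embedding is toral. A composition of toral embeddings is toral, as is the composition of a toral embedding, on either side, with an automorphism of $T^{2n-2}$.

\begin{lemma}\label{anymatrix}
Every endomorphism of $\pi_1(W)=\ZZ^{2n-2}$ is induced by a toral embedding.
\end{lemma}

\begin{proof}
By the Smith normal form, it is enough to realize multiplication of one coordinate by an integer $d$, possibly zero. Consider
\begin{equation}
g_d:\DD\times S^1\to\DD\times S^1,\qquad g_d(z,y)=\Big(|\zeta(z)|\,y,\ y^d\frac{\zeta(z)}{|\zeta(z)|}\Big),
\end{equation}
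which induces multiplication by $d$ on the fundamental group. The diffeomorphism
\begin{equation}
\Phi_d:\{|z|\geq\tfrac12\}\to\mathbb{A}\times S^1,\qquad \Phi_d(z,y)=\Big(|z|\,y\,\big(z/|z|\big)^{-d},\ z/|z|\Big)
\end{equation}
is affine on both boundary tori and satisfies $\Phi_d\circ g_d=\zeta\times\id$. So $g_d$ is an embedding, and the closure of the complement of its image is the union of $\{|z|\leq\frac12\}$ and $P\times S^1$. The product of $g_d$ with the identity of $T^{2n-3}$ is therefore toral.
\end{proof}

In symplectic geometry, the homotopy class of a map determines the cohomology class of the form that it induces. In the next theorem the two are prescribed independently.

\begin{theorem}\label{hprinciple}
Let $X$ be a closed manifold with a stable form, and let $T\subset X$ be a linear torus with product neighbourhood $W$. Let $(T',\omega')$ be any torus of dimension $2n-2$ with a constant symplectic form, and let $u:T'\to W$ be any continuous map. Then $X$ has a stable form $\widetilde\omega$, equal to the original one outside $W$, for which $u$ is homotopic in $W$ to an embedding $\iota$ onto a linear torus with $\iota^*\widetilde\omega=\omega'$.
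\end{theorem}

\begin{proof}
Identify $T$ and $T'$ with $T^{2n-2}$ by affine maps. Since $W$ is aspherical, Lemma~\ref{anymatrix} provides a toral embedding $F$ whose restriction $\iota$ to $\{0\}\times T'$ is homotopic to $u$.

The manifold $X$ is obtained by affine gluing from the block $X\setminus\Int W$, the product blocks making up $W\setminus\Int F(W)$, and the solid torus $F(W)$, all oriented as subsets of $X$. Give $F(W)\cong\DD\times T'$ the sum of $\omega'$ and an area form of the appropriate sign. Now apply Theorem~\ref{gluing}, inserting all the cylinders inside $W$. The insertion changes $\iota$ only by an isotopy.
\end{proof}

\subsection{Connected sums}

The connected sum of two almost complex manifolds of dimension divisible by four is never almost complex for the induced orientation, by the congruence $\chi\equiv(-1)^{n/2}\sigma \pmod 4$. So a general connected sum theorem requires a correction term.

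\begin{theorem}\label{connsum}
For each $n\geq 2$ there is a closed, simply connected, oriented $2n$-manifold $P_n$ with the following property. If $X_1$ and $X_2$ are closed connected stable generalized complex $2n$-manifolds, each containing a linear torus, then
\begin{equation}
X_1\,\#\,P_n\,\#\,X_2
\end{equation}
admits a stable generalized complex structure, which again contains a linear torus. The two given tori need not be symplectomorphic.
\end{theorem}

\begin{proof}
The proof of Proposition~\ref{sphere} gives a ball $B\subset\Int W$ with $f^{l-1}(W)\subset\Int B$. Regard $B$ as a hemisphere of $S^{2n}$ and put
\begin{equation}
C=S^{2n}\setminus\Int f^l(W).
\end{equation}
Identify $\del C$ with $\del W=T^l$ by means of $f^l$. Let $\varphi$ be the orientation-reversing automorphism of $\del W$ which interchanges $z$ and $y_1$, and define $P_n=C\cup_\varphi C$.

We first check that $P_n$ is simply connected. Let $\mu$ and $\lambda$ be the $z$-circle and the $y_1$-circle in $\del W$. The map $\pi_1(\del W)\to\pi_1(W)$ is onto with kernel generated by $\mu$, so by van Kampen's theorem for $S^{2n}$, the group $\pi_1(C)$ is normally generated by $\mu$. In the decomposition~\eqref{decomp}, the circle $f(\lambda)$ is the first factor of $T^{l-1}$. It can be moved across $P\times T^{l-1}$ to a meridian of $W'$, and so it is null-homotopic in $W\setminus\Int f(W)$. The map $f^{l-1}$ carries this region into $C$, so $\lambda$ is trivial in $\pi_1(C)$. Since $\varphi$ interchanges $\mu$ and $\lambda$, both copies of $\pi_1(C)$ map trivially to $\pi_1(P_n)$, which they generate.

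Now identify a product neighbourhood of the linear torus in $X_i$ with $W$, preserving orientation and the affine structure of the boundary. As $f^l(W)$ lies in the ball $B$, we have
\begin{equation}
X_i\setminus\Int f^l(W)\cong X_i\,\#\,C .
\end{equation}
Gluing these two manifolds by $\varphi$ gives $X_1\#P_n\#X_2$. Since $f^l$ is toral, this manifold is obtained by affine gluing from the blocks $X_i\setminus\Int W$ and finitely many product blocks, and Theorem~\ref{gluing} applies. Any interior fibre of one of the product blocks is a linear torus.
\end{proof}

\begin{example}
Let $X$ be a compact K\"ahler manifold with a holomorphic map to a curve whose general fibre is a complex torus. On such a fibre the K\"ahler form is joined to a constant one by a segment of cohomologous K\"ahler forms, so the fibre is a linear torus by Moser's theorem. The manifolds of Theorems~\ref{hopf} and~\ref{spheretorus} also contain linear tori, parallel to those used in the surgery. Theorem~\ref{connsum} applies to any finite collection of these manifolds of the same dimension.
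\end{example}

\begin{remark}\label{limits}
A closed connected orientable manifold $M$ made only of product blocks always has $b_1(M)\geq 1$. This is clear if the dual graph of the decomposition has a cycle or one of the surfaces has positive genus. Otherwise the graph is a tree with $e$ edges and $e+1$ vertices, and the surfaces are planar with $2e$ boundary circles in total. The Mayer--Vietoris sequence then gives
\[
b_1(M)\geq (2n-3)(e+1)+2e-(2n-1)e=2n-3 .
\]
The Hopf manifolds therefore have the smallest Betti numbers allowed by Corollary~\ref{graph}. Stable structures on simply connected products of spheres would require blocks of a different kind.
\end{remark}

\end{document}
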